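# UNIFORMLY CONVERGENT REARRANGEMENTS OF FOURIER SERIES AFTER A SPARSE CORRECTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. L. Ul'yanov asked whether the Fourier series of every continuous periodic function has a uniformly convergent rearrangement. A negative answer was obtained recently. We prove that the answer is affirmative modulo uniformly convergent series: every continuous function is a sum $g+h$, where the Fourier series of $g$ converges uniformly in the natural order and that of $h$ converges uniformly after a rearrangement. The function $g$ can be taken arbitrarily small, and the reciprocals of its positive frequencies form a convergent series. We also show that a small change of at most $\varepsilon n$ terms of a trigonometric polynomial of degree $n$ replaces Konyagin's factor $\log\log n$ by $\log\log(10/\varepsilon)$.

## §1. Introduction

In 1964 P. L. Ul'yanov [Ul] asked whether the terms of the Fourier series of a continuous periodic function can always be put in an order in which the series converges uniformly. K. Castillo and S. Serra-Capizzano [CS] have recently shown that they cannot. We prove that such an order always exists once a small, sparse and uniformly convergent series has been subtracted.

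Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ carry the normalized Lebesgue measure. We write $\|f\|$ for the uniform norm and $\|f\|_2$ for the $L^2$ norm. Functions may be complex-valued. A *harmonic of order* $k\ge1$ is an element of the space $H_k$ spanned by $e^{ikx}$ and $e^{-ikx}$. The Fourier series of $f$ is written as
$$f\sim\sum_{k=0}^\infty A_k(f),$$
where $A_0(f)$ is a constant and $A_k(f)\in H_k$ for $k\ge1$. Put
$$S_mf=\sum_{k=0}^mA_k(f),\qquad \|f\|_U=\sup_m\|S_mf\|.$$

Ul'yanov's question goes back to a paper of D. E. Men'shov [M]. Men'shov found a continuous function for which no subsequence of $S_mf$ converges everywhere. He also showed that every continuous function is a sum of two functions, each having a uniformly convergent subsequence of partial sums. Sz. Gy. Révész [R] proved that a suitable rearrangement always produces a uniformly convergent subsequence. For the whole sequence of partial sums, S. V. Konyagin [K] obtained the following estimate.

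**Theorem 1** ([K]). *The terms of every trigonometric polynomial $T=\sum_{k=1}^nA_k$, $A_k\in H_k$, can be ordered so that all partial sums have uniform norm at most $C\log\log(n+2)\|T\|$.*

He deduced that a uniformly convergent rearrangement exists if the modulus of continuity of $f$ is $o(1/\log\log(1/\delta))$. In [K2] he proved the same under the condition $\|A_k(f)\|=O(k^{-1/2})$. He also showed there that any prescribed number of terms of $T$ can be selected at the cost of a factor of order $\log\log\log n$. Some restriction on $f$ is necessary.

**Theorem 2** ([CS]). *The factor $\log\log(n+2)$ in Theorem 1 cannot be replaced by a constant. For all $f$ in a dense $G_\delta$ set of real continuous functions, every rearrangement of the Fourier series of $f$ diverges at some point.*

Our main result puts no restriction on the continuous function $f$.

**Theorem 3.** *Let $f\in C(\mathbb T)$ and $\varepsilon>0$. Then there are a function $g\in C(\mathbb T)$ with $A_0(g)=0$ and a permutation $\sigma$ of $\mathbb N$ such that*

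(i) *$S_mg\to g$ uniformly and $\|g\|_U<\varepsilon$;*

(ii) *the set $E=\{k:\ A_k(g)\ne0\}$ satisfies $\sum_{k\in E}1/k<\varepsilon$;*

(iii) *$\sigma(n)/n\to1$, and for $h=f-g$*
$$\Big\|h-A_0(h)-\sum_{k=1}^nA_{\sigma(k)}(h)\Big\|\to0\qquad(n\to\infty).$$

In particular, *every continuous function is a sum of two functions whose Fourier series have uniformly convergent rearrangements*. This is the counterpart, for rearrangements, of Men'shov's decomposition theorem.

Interlacing the two series gives another formulation. It is enough to cut the terms $A_k(f)$, $k\in E$, into two harmonics of order $k$, leaving all other terms intact. The resulting series can then be rearranged to converge uniformly to $f$.

By Theorem 2, the number two in these statements is optimal. The same theorem shows that uniform convergence in (i) cannot be replaced by absolute convergence, since $\sigma$ would then serve for $f$ itself.

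There is also a pointwise result, which does not require continuity.

**Theorem 4.** *Let $f\in L^2(\mathbb T)$ and $\varepsilon>0$. Then there are a function $g\in C(\mathbb T)$ with $A_0(g)=0$ satisfying* (i) *and* (ii)*, and a rearrangement of the Fourier series of $f-g$, with the following properties. If the Fejér means of $f$ converge at a point $x$ to $l(x)$, then the rearranged series converges at $x$ to $l(x)-g(x)$. The convergence is uniform on every set on which the Fejér means converge uniformly. If $f$ is bounded, then the rearranged partial sums are uniformly bounded.*

Thus the rearranged series converges at every Lebesgue point of $f$. For polynomials we obtain a bound that does not depend on the degree.

**Theorem 5.** *Let $T=\sum_{k=1}^nA_k$, $A_k\in H_k$, and $0<\varepsilon\le1$. Then there are harmonics $B_k\in H_k$ and a permutation $\sigma$ of $\{1,\dots,n\}$ such that $B_k\ne A_k$ for at most $\varepsilon n$ values of $k$,*
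$$\Big\|\sum_{k=1}^n(A_k-B_k)\Big\|_U\le\varepsilon\|T\|,$$
*and for $m=1,\dots,n$*
$$\Big\|\sum_{k=1}^mB_{\sigma(k)}\Big\|\le C\log\log(10/\varepsilon)\,\|T\|.$$

For $\varepsilon=1/(n+1)$ no term is changed, and we recover Theorem 1. Theorems 3 and 4 will be deduced from the following result on rounding. An *interval* means a nonempty finite set of consecutive positive integers.

**Theorem 6.** *Let $I$ be an interval, $T=\sum_{k\in I}A_k$, $A_k\in H_k$, and $0<\varepsilon\le1$. Let $M\in\mathbb N$ and*
$$0=\alpha_k(0)\le\alpha_k(1)\le\dots\le\alpha_k(M)=1\qquad(k\in I).\tag{1}$$
*Then there are $B_k\in H_k$ and $\tau_k\in\{1,\dots,M\}$, $k\in I$, such that $B_k\ne A_k$ for at most $\varepsilon|I|$ values of $k$,*
$$\Big\|\sum_{k\in I}(A_k-B_k)\Big\|_U\le\varepsilon\|T\|_2,$$
*and for $t=0,\dots,M$*
$$\Big\|\sum_{k:\ \tau_k\le t}B_k-\sum_{k\in I}\alpha_k(t)A_k\Big\|_U\le C\log^2(2/\varepsilon)\,\|T\|_2.$$

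In [K2] a rounding of this kind is obtained from Spencer's theorem, with an error expressed through the largest coefficient and the number of terms. An error of order $\|T\|_2$ is impossible unless some terms are changed, as lacunary polynomials show.

The proofs borrow several ideas. Rounding Vallée Poussin sums to subsums comes from [R] and [K2]. We make a random choice, truncate it, and correct the small $L^2$ error by a new random choice. This iteration is due to de Leeuw, Kahane and Katznelson [LKK], and Kislyakov [Ki2] applied it to uniformly convergent series. The additional step is Lemma 1 below. It corrects the errors of all partial sums simultaneously, while each frequency is still used only once.

I do not know how sparse the set $E$ can be made, or whether $\sigma$ in Theorem 3 can be chosen independently of $f$.

The letters $C,c,C_0,C_1,c_1,\dots$ stand for positive absolute constants, and those without a subscript may change from line to line. The integral part of $u$ is $[u]$. By $r_k$ we denote independent symmetric random signs, independent of all other random choices.

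## §2. Kislyakov's theorem and its corollaries

We use the quantitative form of Men'shov's correction theorem proved by S. V. Kislyakov [Ki], [Ki3].

**Theorem A.** *For every $F\in L^\infty(\mathbb T)$ and $0<\delta<1$ there is a function $F_1\in L^\infty(\mathbb T)$ that coincides with $F$ outside a set of measure at most $\delta$ and satisfies*
$$\|F_1\|_U\le C_0(1+\log(1/\delta))\|F\|_{L^\infty}.$$

Note that $\|F_1\|_{L^\infty}\le\|F_1\|_U$, because $S_mF_1\to F_1$ in $L^2$.

Fix an interval $I=\{a+1,\dots,b\}$. Let $\mathcal P$ be the sum of the spaces $H_k$, $k\in I$, and let $P=S_b-S_a$ be the orthogonal projection onto $\mathcal P$. We have
$$\|PF\|_U\le2\|F\|_U,\qquad\qquad \|B\|_U=\|B\|\le\sqrt2\,\|B\|_2\quad(B\in H_k).\tag{2}$$

**Corollary 1.** *Let $s,\lambda>0$, $B_k\in H_k$, $\sum_{k\in I}\|B_k\|_2^2\le s^2$, and $Y=\sum_{k\in I}r_kB_k$. Then for every choice of signs there is $R\in\mathcal P$ with $\|Y-R\|_U\le\lambda$, and these polynomials satisfy*
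$$\mathbb E\|R\|_2\le C_1s\exp\big(-c_1\sqrt{\lambda/s}\big).$$

*Proof.* By homogeneity let $s=1$. Put $u=\sqrt{\lambda/(4C_0)}$. If $u<1$, take $R=Y$. Suppose that $u\ge1$.

By (2), $\sum_k|B_k(x)|^2\le2$ for every $x$. Hoeffding's inequality for the real and imaginary parts gives $\mathbb P(|Y(x)|>v)\le4e^{-v^2/8}$. Let $F=Y$ where $|Y|\le u$, and $F=0$ elsewhere. Then
$$\mathbb E\|Y-F\|_2^2\le(4u^2+32)e^{-u^2/8}.$$
Theorem A with $\delta=e^{-u}$ provides $F_1$ such that
$$\|F_1\|_U\le2C_0u^2,\qquad\|F-F_1\|_2\le(u+2C_0u^2)e^{-u/2}.$$
Put $R=Y-PF_1=P(Y-F_1)$. By (2), $\|Y-R\|_U\le4C_0u^2=\lambda$. Also $\mathbb E\|R\|_2\le\mathbb E\|Y-F_1\|_2\le Ce^{-u/4}$. Corollary 1 is proved.

Now fix also $M\in\mathbb N$. A *path* is a sequence $X=(X(t))_{t=0}^M$ of elements of $\mathcal P$ with $X(0)=0$. Its $k$th component is the path $X_k(t)=A_k(X(t))$. Put
$$v_k(X)=\sum_{t=1}^M\|X_k(t)-X_k(t-1)\|_2,$$
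and define two norms on the finite-dimensional space of paths:
$$|X|_U=\max_t\|X(t)\|_U,\qquad|X|_V=\Big(\sum_{k\in I}v_k(X)^2\Big)^{1/2}.$$
By (2),
$$|X|_U\le\sqrt2\sum_{k\in I}v_k(X)\le\sqrt{2|I|}\;|X|_V.\tag{3}$$
For $\lambda>0$ let
$$\rho_\lambda(X)=\min\{|D|_V:\ D\text{ is a path},\ |X+D|_U\le\lambda\}.$$
This is the distance from $X$ to a convex symmetric set, so $\rho_\lambda$ is convex and even.

For $\tau\in\{1,\dots,M\}$ put $\chi_\tau(t)=1$ if $t\ge\tau$ and $\chi_\tau(t)=0$ otherwise. A path is *simple* if it has the form
$$X=\sum_{k\in I}B_k\chi_{\tau_k},\qquad B_k\in H_k.$$
In a simple path each harmonic is added whole at a single moment, and $|X|_V^2=\sum_k\|B_k\|_2^2$.

**Corollary 2.** *Let $s,\lambda>0$, and let $\sum_kB_k\chi_{\tau_k}$ be a simple path with $\sum_k\|B_k\|_2^2\le s^2$. Then*
$$\mathbb E\rho_\lambda\Big(\sum_kr_kB_k\chi_{\tau_k}\Big)\le C_2\frac{s^3}{\lambda^2}\exp\big(-c_2\sqrt{\lambda/s}\big)\le C_3\frac{s^4}{\lambda^3}.$$

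*Proof.* We use a weighted form of the Men'shov–Rademacher decomposition (compare [CK]). Enumerate $I$ as $k_1,\dots,k_n$ so that $\tau_{k_i}$ is nondecreasing, and give the index $i$ the weight $\|B_{k_i}\|_2^2$.

The only segment of level $0$ is $\{1,\dots,n\}$. In each segment $J$ of level $l$ choose a point $m_J$ such that each of the sets $\{i\in J:\ i<m_J\}$ and $\{i\in J:\ i>m_J\}$ has at most half of the weight of $J$. Those of the two sets that are nonempty are segments of level $l+1$. The process terminates. There are at most $2^l$ segments of level $l$. They are disjoint, and each has weight at most $s^22^{-l}$.

Put
$$Y_J=\sum_{i\in J,\ i\le m_J}r_{k_i}B_{k_i}.$$
Descending through the segments that contain $m$, we obtain
$$\sum_{i\le m}r_{k_i}B_{k_i}=\sum_{J:\ m\in J,\ m\ge m_J}Y_J\qquad(0\le m\le n).$$
Let $m(t)$ be the number of $k$ with $\tau_k\le t$. Let $\kappa_J$ be the indicator of the set of those $t$ for which $m(t)\in J$ and $m(t)\ge m_J$. Then
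$$\sum_kr_kB_k\chi_{\tau_k}=\sum_JY_J\kappa_J.$$
For each $t$, at most one segment of each level has $\kappa_J(t)=1$. Since $m(t)$ is nondecreasing and $m(0)=0$, the function $\kappa_J$ vanishes at $0$ and has at most two jumps. Hence $|R\kappa_J|_V\le2\|R\|_2$ for $R\in\mathcal P$.

For $J$ of level $l$, apply Corollary 1 to $Y_J$ with $s2^{-l/2}$ and $\lambda2^{-l/4}/7$ in place of $s$ and $\lambda$. Call the resulting polynomial $R_J$, and put $D=-\sum_JR_J\kappa_J$. As $\sum_{l\ge0}2^{-l/4}<7$, we have $|\sum_JY_J\kappa_J+D|_U\le\lambda$.

Write $y=\sqrt{\lambda/s}$ and $y_l=2^{l/8}y$. Then
$$\mathbb E|D|_V\le2C_1s\sum_{l\ge0}2^{l/2}e^{-cy_l}\le2C_1s\,y^{-4}e^{-cy/2}\sum_{l\ge0}y_l^4e^{-cy_l/2}.$$
The last sum is bounded uniformly in $y>0$, because the $y_l$ form a geometric progression with a fixed ratio. This proves the first inequality. The second follows from $e^{-c_2y}\le Cy^{-2}$. Corollary 2 is proved.

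We shall combine Corollary 2 with symmetrization. If $W_k$ are independent random paths, each taking finitely many values, then
$$\mathbb E\rho_\lambda\Big(\sum_k(W_k-\mathbb EW_k)\Big)\le\mathbb E\rho_\lambda\Big(2\sum_kr_kW_k\Big).\tag{4}$$
Indeed, let $W_k'$ be independent copies of the $W_k$. By Jensen's inequality the left side is at most
$$\mathbb E\rho_\lambda\Big(\sum_k(W_k-W_k')\Big)=\mathbb E\rho_\lambda\Big(\sum_kr_k(W_k-W_k')\Big),$$
and (4) follows because $\rho_\lambda$ is convex and even.

## §3. Proof of Theorem 6

We show that a simple path can absorb any perturbation that is small in the norm $|\cdot|_V$. The first lemma halves the perturbation.

**Lemma 1.** *There is an absolute constant $\eta_0\in(0,1)$ with the following property. Let $0<\eta\le\eta_0$, let $X$ be a simple path with $|X|_V\le2$, and let $D$ be a path with $|D|_V\le\eta$. Then there are a simple path $X'$ and a path $D'$ such that*
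$$|D'|_V\le\eta/2,\qquad|X'-X|_V\le\eta^{1/4},\qquad|(X'+D')-(X+D)|_U\le2\eta^{1/4},$$
*and $X'_k\ne X_k$ for at most $4\eta|I|$ values of $k$.*

*Proof.* Let $X=\sum_kB_k\chi_{\tau_k}$. Put
$$Q=X+D/\eta,\qquad w_k=v_k(X)+v_k(D)/\eta,\qquad K=\{k\in I:\ w_k\le\sqrt\eta\}.$$
Then $\|B_k\|_2\le w_k$, $v_k(Q)\le w_k$ and $\sum_kw_k^2\le9$. In particular, $|I\setminus K|\le9/\eta$. By (3) and the Cauchy–Schwarz inequality,
$$\Big|\sum_{k\in I\setminus K}D_k\Big|_U\le\sqrt2\,(9/\eta)^{1/2}\,\eta=3\sqrt{2\eta}.\tag{5}$$

For $k\in K$ we represent $Q_k$ as the mean of a random path with one jump, as in Maurey's empirical method [P]. Let $\Delta_k(t)=Q_k(t)-Q_k(t-1)$. If $v_k(Q)>0$, then for each $t$ with $\Delta_k(t)\ne0$ we put
$$\tau_k'=t,\qquad B_k'=v_k(Q)\frac{\Delta_k(t)}{\|\Delta_k(t)\|_2}\qquad\text{with probability}\quad\frac{\|\Delta_k(t)\|_2}{v_k(Q)}.$$
If $v_k(Q)=0$, put $\tau'_k=1$ and $B_k'=0$. In both cases
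$$\mathbb E\,B_k'\chi_{\tau_k'}=Q_k,\qquad\|B_k'\|_2\le w_k.$$
Let $\xi_k=1$ with probability $\eta$ and $\xi_k=0$ otherwise. All the variables $\xi_k$ and pairs $(B_k',\tau_k')$ are taken independent. Define
$$W_k=\xi_k\big(B_k'\chi_{\tau_k'}-B_k\chi_{\tau_k}\big),\qquad X'=X+\sum_{k\in K}W_k.$$
The path $X'$ is simple, since each of its components is either $B_k\chi_{\tau_k}$ or $B'_k\chi_{\tau'_k}$. Moreover,
$$\mathbb EW_k=\eta(Q_k-X_k)=D_k.$$

Put $Z=\sum_{k\in K}(W_k-D_k)$ and $s^2=\sum_{k\in K}\xi_kw_k^2$. By the definition of $K$,
$$\mathbb Es^2\le9\eta,\qquad\mathbb Es^4\le(\mathbb Es^2)^2+\eta\sum_{k\in K}w_k^4\le90\eta^2.$$
Let $\lambda=\eta^{1/4}$. By (4) and convexity,
$$\mathbb E\rho_\lambda(Z)\le\frac12\,\mathbb E\rho_\lambda\Big(4\sum_{k\in K}r_k\xi_kB_k'\chi_{\tau_k'}\Big)+\frac12\,\mathbb E\rho_\lambda\Big(4\sum_{k\in K}r_k\xi_kB_k\chi_{\tau_k}\Big).$$
In each term we condition on everything except the signs and apply Corollary 2 with $4s$ in place of $s$ (if $s=0$, both paths vanish). This gives
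$$\mathbb E\rho_\lambda(Z)\le4^4C_3\lambda^{-3}\,\mathbb Es^4\le C_4\eta^{5/4}.$$

By Markov's inequality, each of the inequalities
$$\rho_\lambda(Z)\le4C_4\eta^{5/4},\qquad s^2\le36\eta,\qquad\sum_{k\in K}\xi_k\le4\eta|I|$$
fails with probability at most $1/4$. Fix an outcome for which all three hold. The third bounds the number of changed components. The second gives $|X'-X|_V\le2s\le12\sqrt\eta$. By the first, there is a path $D'$ with $|D'|_V\le4C_4\eta^{5/4}$ and $|Z+D'|_U\le\eta^{1/4}$. Finally,
$$(X'+D')-(X+D)=Z+D'-\sum_{k\in I\setminus K}D_k,$$
and by (5) the norm $|\cdot|_U$ of this path is at most $\eta^{1/4}+3\sqrt{2\eta}$. All the assertions follow if $\eta_0$ is small enough. Lemma 1 is proved.

**Lemma 2.** *There is $c_3>0$ with the following property. Let $0<\varepsilon\le1$, let $X$ be a simple path with $|X|_V\le1$, and let $D$ be a path with $|D|_V\le c_3\varepsilon^4$. Then there is a simple path $X^*$ such that*
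$$|X^*-(X+D)|_U\le\varepsilon$$
*and $X^*_k\ne X_k$ for at most $\varepsilon|I|$ values of $k$.*

*Proof.* Put $c_3=\min(\eta_0,15^{-4})$ and $\eta=c_3\varepsilon^4$. Start with $X^{(0)}=X$ and $D^{(0)}=D$. Given $X^{(i)}$ and $D^{(i)}$, apply Lemma 1 with the parameter $\eta2^{-i}$ to obtain $X^{(i+1)}$ and $D^{(i+1)}$. This is legitimate at every step, since by induction
$$|D^{(i)}|_V\le\eta2^{-i},\qquad|X^{(i)}|_V\le1+\sum_{l<i}(\eta2^{-l})^{1/4}\le1+7\eta^{1/4}\le2.$$
For every $i$ we have
$$|(X^{(i)}+D^{(i)})-(X+D)|_U\le14\eta^{1/4},$$
and $X^{(i)}$ differs from $X$ in at most $8\eta|I|\le\varepsilon|I|$ components. By (3), $|D^{(i)}|_U\le\eta^{1/4}$ for large $i$. Take $X^*=X^{(i)}$ for such an $i$. Since $15\eta^{1/4}\le\varepsilon$, Lemma 2 is proved.

The next lemma supplies the pair $X,D$.

**Lemma 3.** *Let $K\subset I$, $A_k\in H_k$, $\sum_{k\in K}\|A_k\|_2^2\le s^2$ and $0<s\le1\le\lambda$. Let the functions $\alpha_k$, $k\in K$, satisfy* (1)*. Suppose that $\alpha_k(t_1)=0$ and $\alpha_k(t_2)=1$ for all $k\in K$, where $0\le t_1<t_2\le M$. Then there are $\tau_k\in\{t_1+1,\dots,t_2\}$ and a path $D$ such that*
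$$\Big|\sum_{k\in K}A_k(\chi_{\tau_k}-\alpha_k)+D\Big|_U\le\lambda,\qquad|D|_V\le C_5\exp\big(-c_4\sqrt{\lambda/s}\big).$$
*Both $D$ and $\sum_{k\in K}A_k(\chi_{\tau_k}-\alpha_k)$ vanish outside the range $t_1<t<t_2$.*

*Proof.* Choose the $\tau_k$ independently with $\mathbb P(\tau_k\le t)=\alpha_k(t)$. Then $t_1<\tau_k\le t_2$. The path $Z=\sum_{k\in K}A_k(\chi_{\tau_k}-\alpha_k)$ has mean zero and vanishes outside the range $t_1<t<t_2$. By (4) and Corollary 2,
$$\mathbb E\rho_\lambda(Z)\le8C_2\exp\big(-c_2\sqrt{\lambda/(2s)}\big).$$
Fix an outcome for which $\rho_\lambda(Z)$ does not exceed this bound, and a path $D$ that attains $\rho_\lambda(Z)$. Replace $D(t)$ by $0$ outside the range $t_1<t<t_2$. This preserves the inequality $|Z+D|_U\le\lambda$ and at most doubles each $v_k(D)$. Lemma 3 is proved.

Now we prove Theorem 6. We may assume that $\|T\|_2=1$. Apply Lemma 3 with $K=I$, $s=1$, $t_1=0$, $t_2=M$ and $\lambda=C\log^2(2/\varepsilon)$. Here $C$ is taken so large that $\lambda\ge1$ and $|D|_V\le c_3\varepsilon^4$. Then apply Lemma 2 to $X=\sum_kA_k\chi_{\tau_k}$ and $D$. We obtain a simple path $X^*=\sum_kB_k\chi_{\tau_k^*}$ in which $B_k\neq A_k$ for at most $\varepsilon|I|$ values of $k$, and
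$$\Big|X^*-\sum_{k\in I}\alpha_kA_k\Big|_U\le\lambda+\varepsilon\le2\lambda.$$
Since $X(M)=T$ and $D(M)=0$, we also have $\|T-X^*(M)\|_U\le\varepsilon$. Thus $B_k$ and $\tau_k^*$ have all the required properties, and Theorem 6 is proved.

## §4. Proof of Theorem 5

A simple path $X=\sum_kB_k\chi_{\tau_k}$ determines an order of its terms. We arrange them by increasing $\tau_k$, and those with equal $\tau_k$ by increasing $k$. Every partial sum in this order has the form
$$X(t-1)+S_m\big(X(t)-X(t-1)\big)\tag{6}$$
for some $t$ and $m$.

Let $I=\{1,\dots,n\}$ and $\|T\|=1$. Put $a_k=\|A_k\|_2^2$, so that $\sum_ka_k\le1$. As in [K], we divide the frequencies into classes, each of which has a small $L^2$ norm apart from one term. In [K] these are residue classes modulo a prime depending on $n$. We use a rotation instead, so that the number of classes depends on $\varepsilon$ only.

Let $L\ge4$ be an integer, to be chosen later. Let $d(y)$ be the distance from $y$ to $\mathbb Z$. For $\theta\in[0,1]$ put
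$$u_k=L\,d(k\theta),\qquad K_q=\{k\in I:\ [u_k]=q\}\quad(0\le q\le L/2).$$
If distinct $k,k'$ lie in the same class, then $d((k-k')\theta)<1/L$ or $d((k+k')\theta)<1/L$. This happens for a set of $\theta$ of measure at most $4/L$. We can therefore fix $\theta$ so that
$$\sum_q\ \sum_{k,k'\in K_q,\ k\ne k'}a_ka_{k'}\le\frac4L.$$
In each nonempty class choose $k_q$ for which $a_k$ is largest, and put $K_q'=K_q\setminus\{k_q\}$. Since $a_k^2\le a_ka_{k_q}$ for $k\in K_q'$, we get
$$\Big(\sum_{k\in K_q'}a_k\Big)^2\le\frac4L.\tag{7}$$

Let $\psi(y)=\min(1,\max(0,y))$ and $M=Ln$. Define
$$\alpha_k(t)=\psi(t/n-u_k),\qquad F(t)=\sum_{k\in I}\alpha_k(t)A_k.$$
The functions $\alpha_k$ satisfy (1). For $k\in K_q$ we have $\alpha_k(qn)=0$ and $\alpha_k((q+2)n)=1$, where $(q+2)n\le M$. By (2),
$$\|F(t)-F(t-1)\|_U\le\frac{\sqrt2}n\sum_{k\in I}\|A_k\|_2\le2.\tag{8}$$

To estimate $F(t)$, consider the function $\Psi(y)=\psi(t/n-L\,d(y))$. It is even, $1$-periodic, continuous and piecewise linear, and $0\le\Psi\le1$. Its variation over a period is at most $2$, and that of $\Psi'$ is at most $4L$. Hence $|\widehat\Psi(j)|\le\min(1/|j|,L/j^2)$ for $j\ne0$. As $\alpha_k(t)=\Psi(\pm k\theta)$, we have
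$$F(t)(x)=\sum_{j\in\mathbb Z}\widehat\Psi(j)\,T(x+2\pi j\theta),$$
and therefore
$$\|F(t)\|\le C\log L.\tag{9}$$

For each nonempty class apply Lemma 3 to $K_q'$ with
$$t_1=qn,\qquad t_2=(q+2)n,\qquad\lambda=1,\qquad s=(4/L)^{1/4}.$$
This is allowed by (7). We obtain moments $\tau_k$, $k\in K_q'$, and a path $D^{(q)}$. Put also $\tau_{k_q}=(q+1)n$. The path
$$\sum_{k\in K_q}A_k(\chi_{\tau_k}-\alpha_k)+D^{(q)}$$
vanishes outside the range $qn<t<(q+2)n$, and its norm $|\cdot|_U$ is at most $1+\sqrt2$. Each $t$ belongs to at most two such ranges. Thus $X=\sum_kA_k\chi_{\tau_k}$ and $D=\sum_qD^{(q)}$ satisfy
$$|X+D-F|_U\le5,\qquad D(M)=0,\qquad|D|_V\le CL\exp(-cL^{1/8}).$$

Take $L=[C_6\log^8(2/\varepsilon)]$, where $C_6$ is so large that $L\ge4$ and $|D|_V\le c_3\varepsilon^4$. Lemma 2 gives a simple path $X^*=\sum_kB_k\chi_{\tau_k^*}$ in which $B_k\ne A_k$ for at most $\varepsilon n$ values of $k$, and
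$$\|T-X^*(M)\|_U\le\varepsilon,\qquad|X^*-F|_U\le6.$$
Order the terms $B_k$ according to $X^*$. By (6), (8) and (9), every partial sum has uniform norm at most
$$\|X^*(t-1)\|+\|X^*(t)-X^*(t-1)\|_U\le(C\log L+6)+14.$$
Since $\log L\le C\log\log(10/\varepsilon)$, Theorem 5 is proved.

## §5. Proofs of Theorems 3 and 4

Let $f\in L^2(\mathbb T)$ and $A_k=A_k(f)$. Denote the Fejér means by $\Phi_n=\frac1n\sum_{m=0}^{n-1}S_mf$. For $n>m\ge1$ the Vallée Poussin sums of $f$ are
$$V_{m,n}=\frac{n\Phi_n-m\Phi_m}{n-m}=\sum_{k=0}^mA_k+\sum_{k=m+1}^n\frac{n-k}{n-m}A_k.\tag{10}$$
Let $N_1<N_2<\dots$ be positive integers with $N_{j+1}\le2N_j$. For real $t\ge1$ define $V(t)$ by setting $V(j)=V_{N_j,N_{j+1}}$ for $j\in\mathbb N$ and interpolating linearly in $t$. Both theorems follow from an equiconvergence statement.

**Lemma 4.** *For every $\varepsilon>0$ there are a function $g$ with $A_0(g)=0$ satisfying* (i) *and* (ii)*, a permutation $\sigma$ of $\mathbb N$, and numbers $t_n\to\infty$ such that*
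$$\Big\|A_0+\sum_{k=1}^nA_{\sigma(k)}(f-g)+g-V(t_n)\Big\|\to0\qquad(n\to\infty).\tag{11}$$
*Moreover, if $j$ is large and $N_j<\sigma(n)\le N_{j+1}$, then $N_{j-1}<n\le N_{j+2}$.*

*Proof.* Put $I_j=\{N_j+1,\dots,N_{j+1}\}$ and $s_j^2=\sum_{k\in I_j}\|A_k\|_2^2$. Choose $j_0\ge2$ such that
$$\sum_{j\ge j_0}s_j^2<\min(\varepsilon,1).\tag{12}$$
Write $V(t)=\sum_k\alpha_k(t)A_k$, with the multipliers given by (10) and linear interpolation. For $k\in I_j$, $j\ge2$, the function $\alpha_k$ is nondecreasing. It equals $0$ for $t\le j-1$ and $1$ for $t\ge j+1$.

Choose a set $\Gamma\subset[1,\infty)$ that contains $\mathbb N$ and has finitely many points in each bounded interval. For $t\in\Gamma$, $t>1$, let $t^-$ be the preceding point of $\Gamma$. We take $\Gamma$ so fine that
$$\|V(t)-V(t^-)\|_U\le1/t.\tag{13}$$

Let $j\ge j_0$ and $s_j>0$. Apply Theorem 6 to the interval $I_j$, with $s_j^2$ in place of $\varepsilon$, and with the points of $\Gamma\cap[j-1,j+1]$ in place of $0,\dots,M$. We obtain $B_k\in H_k$ and $\tau_k\in\Gamma\cap(j-1,j+1]$ for $k\in I_j$. The polynomial $G_j=\sum_{k\in I_j}(A_k-B_k)$ has at most $s_j^2|I_j|$ nonzero terms, and $\|G_j\|_U\le s_j^3$. For $t\in\Gamma\cap[j-1,j+1]$,
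$$\Big\|\sum_{k\in I_j,\ \tau_k\le t}B_k-\sum_{k\in I_j}\alpha_k(t)A_k\Big\|_U\le\delta_j,\qquad\delta_j=Cs_j\log^2(2/s_j^2).\tag{14}$$
If $j\ge j_0$ and $s_j=0$, take $B_k=0$ and $\tau_k=j$ for $k\in I_j$, and put $G_j=0$, $\delta_j=0$. For $1\le k\le N_{j_0}$ take $B_k=A_k$ and $\tau_k=1$. Note that $\delta_j\to0$.

Put $g=\sum_{j\ge j_0}G_j$. By (12), $\sum_j\|G_j\|_U<\varepsilon$. So $g$ is a limit of polynomials in the norm $\|\cdot\|_U$, and (i) holds. Since $|I_j|\le N_j$,
$$\sum_{k\in E}\frac1k\le\sum_{j\ge j_0}\frac{s_j^2|I_j|}{N_j}<\varepsilon,$$
which is (ii). Also $A_k(f-g)=B_k$ for all $k\ge1$.

Let $X(t)=A_0+\sum_{\tau_k\le t}B_k$. Suppose that $t\in\Gamma\cap[j,j+1]$ and $j\ge j_0$. The contributions to $X(t)-V(t)$ are as follows. The frequencies $k\le N_{j_0}$ and the blocks $I_i$ with $i\ge j+2$ contribute nothing. A block $I_i$ with $j_0\le i<j$ contributes $-G_i$. The blocks $I_j$ and $I_{j+1}$ are estimated by (14). Hence
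$$\|X(t)+g-V(t)\|_U\le\delta_j+\delta_{j+1}+\sum_{i\ge j}\|G_i\|_U\to0\qquad(t\to\infty,\ t\in\Gamma).\tag{15}$$
Together with (13), this gives $\|X(t)-X(t^-)\|_U\to0$.

Arrange the positive integers by increasing $\tau_k$, and those with equal $\tau_k$ by increasing $k$. Since $\tau_k\to\infty$, this defines a permutation $\sigma$ of $\mathbb N$. Put $t_n=\tau_{\sigma(n)}$. As in (6), for large $n$
$$A_0+\sum_{k=1}^nB_{\sigma(k)}=X(t_n^-)+S_{\sigma(n)}\big(X(t_n)-X(t_n^-)\big).$$
The uniform distance from this sum to $X(t_n)$ is at most $2\|X(t_n)-X(t_n^-)\|_U$, which tends to $0$. Now (11) follows from (15).

Finally, let $\sigma(n)\in I_j$ with $j>j_0$, so that $j-1<t_n\le j+1$. Every $k\le N_{j-1}$ has $\tau_k\le j-1$ and so precedes $\sigma(n)$. Every $k>N_{j+2}$ has $\tau_k>j+1$ and so follows it. Thus $N_{j-1}<n\le N_{j+2}$. Lemma 4 is proved.

*Proof of Theorem 4.* Take $N_j=2^j$. By (10), $V(j)=2\Phi_{2^{j+1}}-\Phi_{2^j}$. Hence $V(t)$ converges as $t\to\infty$ wherever the Fejér means do, and to the same limit. The convergence is uniform wherever theirs is. If $f$ is bounded, then $\|V(t)\|\le3\|f\|_{L^\infty}$. It remains to use (11).

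*Proof of Theorem 3.* Let $e_m$ be the error of the best uniform approximation of $f$ by trigonometric polynomials of degree at most $m$. By (10), the operator $f\mapsto V_{m,n}$ preserves these polynomials and has norm at most $(n+m)/(n-m)$. Therefore
$$\|f-V_{m,n}\|\le\frac{2n}{n-m}\,e_m.$$
Choose $N_1$ with $e_{N_1}<1$, and put
$$N_{j+1}=N_j+1+\big[N_j\sqrt{e_{N_j}}\big].$$
Then $N_j<N_{j+1}\le2N_j$, $N_{j+1}/N_j\to1$ and $\|f-V(j)\|\le4\sqrt{e_{N_j}}\to0$. So $V(t)\to f$ uniformly. By (11), the rearranged Fourier series of $h=f-g$ converges uniformly to $h$. The last assertion of Lemma 4 gives $\sigma(n)/n\to1$. Theorem 3 is proved.

If $f$ is real-valued, then $g$ in Theorems 3 and 4 can be taken real-valued. It suffices to replace every $B_k$ by its real part.

## REFERENCES

[CK] M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal., 179 (2001), pp. 409–425.

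[CS] K. Castillo and S. Serra-Capizzano, The solution to Ul'yanov's problem on rearrangements of Fourier series, arXiv:2612.36759 (2026).

[K] S. V. Konyagin, On uniformly convergent rearrangements of trigonometric Fourier series, J. Math. Sci., 155 (2008), pp. 81–88. First published in Russian in 1999.

[K2] S. V. Konyagin, Rearrangements of trigonometric series and trigonometric polynomials, Real Anal. Exchange, 29 (2003/04), pp. 323–334; arXiv:math/0303064.

[Ki] S. V. Kislyakov, Quantitative aspect of correction theorems (Russian), Zap. Nauchn. Sem. LOMI, 92 (1979), pp. 182–191.

[Ki2] S. V. Kislyakov, Fourier coefficients of boundary values of functions that are analytic in the disc and bidisc (Russian), Trudy Mat. Inst. Steklov, 155 (1981), pp. 77–94.

[Ki3] S. V. Kislyakov, A sharp correction theorem, Studia Math., 113 (1995), pp. 177–196.

[LKK] K. de Leeuw, J.-P. Kahane and Y. Katznelson, Sur les coefficients de Fourier des fonctions continues, C. R. Acad. Sci. Paris, Sér. A, 285 (1977), pp. 1001–1003.

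[M] D. Menchoff, Sur les sommes partielles des séries de Fourier des fonctions continues, Mat. Sbornik, 15(57) (1944), pp. 385–432.

[P] G. Pisier, Remarques sur un résultat non publié de B. Maurey, Séminaire d'Analyse Fonctionnelle 1980–1981, exposé 5, École Polytechnique, Palaiseau, 1981.

[R] Sz. Gy. Révész, Rearrangements of Fourier series, J. Approx. Theory, 60 (1990), pp. 101–121.

[Ul] P. L. Ul'yanov, Solved and unsolved problems in the theory of trigonometric and orthogonal series, Russian Math. Surveys, 19 (1964), no. 1, pp. 1–62.
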